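# A short proof of the isomorphism theorem for ıSchur superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Luo proved that, under an invertibility condition, an ıSchur superalgebra is a direct sum of tensor products of $q$-Schur superalgebras of type A. Their proof follows Lai, Nakano and Xiang in combining the Dipper–James Morita equivalence with explicit calculations in tensor space. We give a short proof that needs neither. We attach signs to the eigenvalues of the Jucys–Murphy elements, sort the signs, and count dimensions. The proof works over every field and with two parameters.

## 1. The theorem

Let $K$ be a field, let $q,Q\in K^\times$, and let $d\ge1$. The Weyl group $W$ of type $B_d$ acts on the right on words $u=(u_1,\dots,u_d)$ of integers: $s_0$ negates $u_1$, and $s_i$ swaps $u_i$ and $u_{i+1}$. Its Hecke algebra $H$ has generators $T_0,\dots,T_{d-1}$, subject to the type B braid relations and
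$$(T_0-Q)(T_0+1)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).$$
All modules are finite-dimensional right modules.

Fix $m,n\ge0$. The alphabet $I$ is $\{-m-n,\dots,m+n\}$ in case $\jmath$, and the same set without $0$ in case $\imath$. A letter $j$ is *even* if $|j|\le m$ and *odd* otherwise. Put $c(j)=q$ for even letters and $c(j)=-1$ for odd letters.

Let $\lambda\in I^d$ satisfy $0\le\lambda_1\le\dots\le\lambda_d$. Its stabilizer $W_\lambda$ is a standard parabolic subgroup. The corresponding subalgebra $H_\lambda$ has a one-dimensional module $\chi_\lambda$, given by $T_0\mapsto Q$ if $\lambda_1=0$, and $T_i\mapsto c(\lambda_i)$ if $\lambda_i=\lambda_{i+1}$. Set
$$M=\bigoplus_\lambda \chi_\lambda\otimes_{H_\lambda}H .$$
The *ıSchur superalgebra* is $\operatorname{End}_H(M)$, written $S^\jmath_{m|n,d}$ or $S^\imath_{m|n,d}$ according to the case.

For $Q=q$ this is the definition in [CL]. There the summands are written $[\mathrm{xy}]_\lambda H$, where $[\mathrm{xy}]_\lambda\in H_\lambda$ is a product of a $q$-symmetrizer and a $q$-antisymmetrizer. This element spans a copy of $\chi_\lambda$, and $H$ is free over $H_\lambda$, so the modules agree.

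The same construction for the Hecke algebra $H(\mathfrak S_a)$ uses weakly increasing words of length $a$ in $m$ even letters followed by $n$ odd letters. It gives the type A $q$-Schur superalgebra $S_{m|n,a}$ of [DR]. In particular, $S_{m|n,0}=K$.

**Theorem.** *Suppose that*
$$Q\ne-q^k\qquad\text{for all integers } k \text{ with } |k|<d. \tag{1}$$
*Then there are isomorphisms of $K$-algebras*
$$S^\jmath_{m|n,d}\cong\bigoplus_{a=0}^d S_{(m+1)|n,a}\otimes S_{m|n,d-a},\qquad
S^\imath_{m|n,d}\cong\bigoplus_{a=0}^d S_{m|n,a}\otimes S_{m|n,d-a}.$$

### Previous results

Lai, Nakano and Xiang proved the case $n=0$, with two parameters and in a different normalization [LNX, Theorem 3.1.1]. Chen and Luo proved the super case $\jmath$ for $Q=q=v^2\neq1$ and $\operatorname{char}K\ne2$ [CL, Theorem 5.3]. They state the $\imath$ variant as [CL, Theorem 6.5]. For $Q=q$, condition (1) is exactly their hypothesis $\prod_{i=1-d}^{d-1}(q+q^{-i})\neq0$.

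These are the only proofs I know, and both have the same two stages.

1. They import from Dipper and James [DJ] the elements $u_a^\pm$ and $v_{a,b}$, the idempotents $e_{a,b}$, the description of $e_{a,b}He_{a,b}$, and the Morita equivalence between $H$ and $\bigoplus_a H(\mathfrak S_a)\otimes H(\mathfrak S_{d-a})$.
2. They identify $Mv_{a,b}$ by constructing special tensors recursively and tracking leading terms. This takes six lemmas in [CL] (Lemmas 5.4–5.9).

### What is new

The proof below replaces both stages and uses no result of [CL], [LNX] or [DJ]. Beyond linear algebra, it needs only textbook facts about parabolic subgroups and subalgebras.

Its tools, weight spaces and intertwiners, are classical [Rog, Lu]. Hu and Zhou [HZ] and Rostam [Ros, §3.4] used affine and quiver Hecke algebras to rederive Morita equivalences of this kind. Buciumas and Ko [BK, §2.1] used intertwiners to find the Jucys–Murphy eigenvalues on tensor space. We add two observations.

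* Eigenvalues are usually separated by their $q^{\mathbb Z}$-orbits. That is not enough here, because (1) allows $Q$ and $-1$ to lie in the same orbit. We instead use connected components *within each single weight*, and for this (1) suffices (§3).
* After sorting signs, a dimension count identifies the type A modules (§4). No action of a product of Jucys–Murphy elements on a tensor has to be computed.

The same argument also gives an isomorphism theorem for the Schur algebras of Shen and Wang (§5). The multiplication formulas and canonical bases of [CL] are independent of the isomorphism theorem and are not treated here.

## 2. Three properties of $M$

Let $A\subseteq H$ be generated by $T_1,\dots,T_{d-1}$. For $0\le a\le d$, let $A_a\subseteq A$ be generated by the $T_i$ with $i\ne0,a$. Then $A_a=H(\mathfrak S_a)\otimes H(\mathfrak S_{d-a})$, and $A$ is a free left $A_a$-module of rank $\binom da$.

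We recall the standard basis of $M$. For $u\in I^d$, write $u=\lambda g$ with $g$ shortest in $W_\lambda g$, and put $e_u=1\otimes T_g$. With the conventions $u_0=0$, $q_0=Q$, and $q_i=q$ for $i\geq1$, we have
$$e_uT_i=\begin{cases}
e_{us_i}&\text{if } u_i<u_{i+1},\\
q_ie_{us_i}+(q_i-1)e_u&\text{if } u_i>u_{i+1},\\
c(u_i)\,e_u&\text{if } u_i=u_{i+1},\ i\ge1,\\
Q\,e_u&\text{if } u_1=0,\ i=0.
\end{cases}\tag{2}$$

This follows from Deodhar's lemma [GP, Lemma 2.1.2]: either $gs_i$ is shortest in its coset, or $gs_i=sg$ for a simple reflection $s\in W_\lambda$. The first case occurs when $u_i\ne u_{i+1}$, and the length then goes up exactly when $u_i<u_{i+1}$. In the second case, $s=s_0$ if $i=0$, and otherwise $s$ swaps two letters $|u_i|$ of $\lambda$. The formulas for $i\ge1$ likewise describe the type A modules.

For $0\le a\le d$, define
$$\begin{aligned}
X_a&=\operatorname{span}\{e_u:\ u_1,\dots,u_a=0,\ \ u_{a+1},\dots,u_d>0\},\\
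U_a&=\operatorname{span}\{e_u:\ u_1,\dots,u_a\ge0,\ \ u_{a+1},\dots,u_d>0\}.
\end{aligned}$$
The following properties are immediate from the definitions, (2) and the binomial theorem.

* **(M1)** $X_a$ and $U_a$ are $A_a$-submodules, and $X_k\subseteq U_a$ for $k\le a$.
* **(M2)** $M=\sum_kX_kH$, and $T_0$ acts on $X_k$ as $Q$ when $k\ge1$.
* **(M3)** $\dim M=\sum_a\binom da\dim U_a$.

By (2), $U_a$ is the outer tensor product of two type A modules, one on the nonnegative letters and one on the positive letters. Over a field, the endomorphism algebra of such a product is the tensor product of the endomorphism algebras. So $\operatorname{End}_{A_a}(U_a)$ is the $a$-th summand in the Theorem, and it remains to prove the following.

**Proposition.** *Assume (1). If an $H$-module $M$ has subspaces $X_a,U_a$ satisfying (M1)–(M3), then*
$$\operatorname{End}_H(M)\cong\bigoplus_{a=0}^d\operatorname{End}_{A_a}(U_a).$$

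## 3. Signs

### Standard identities

The Jucys–Murphy elements are $L_1=T_0$ and $L_{i+1}=q^{-1}T_iL_iT_i$. By the braid relations, $T_0$ commutes with every $L_j$, and $T_i$ commutes with $L_j$ for $j\ne i,i+1$. Thus $L_j$ commutes with $T_0,\dots,T_{j-2}$, and hence with $L_1,\dots,L_{j-1}$. Let $P$ be the commutative algebra generated by the $L_j$.

From now on $1\le i<d$. Abbreviate $T=T_i$, $x=L_i$, $y=L_{i+1}$ and $t=q-1$. Since $qT^{-1}=T-t$, we have
$$Tx=yT-ty,\qquad xT=Ty-ty.$$
It follows that $T$ commutes with $x+y$ and $xy$, and that
$$T_iP+P=PT_i+P,\qquad\text{whence}\qquad H=PA. \tag{3}$$

The intertwiner $\phi_i=T(x-y)+ty=(y-x)T-ty$ satisfies
$$L_j\phi_i=\phi_iL_{s_i(j)},\qquad \phi_i^2=(qL_i-L_{i+1})(qL_{i+1}-L_i). \tag{4}$$
For the first identity, note that $x\phi_i=T(x-y)y+ty^2=\phi_iy$, and that $\phi_i$ commutes with $x+y$ and the other $L_j$. For the second, $\phi_iT=-txT-q(x-y)$, so
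$$\phi_i^2=\phi_iT(x-y)+tx\phi_i=t^2xy-q(x-y)^2=(qx-y)(qy-x).$$

### The decomposition

**Lemma.** *Assume (1). Every $H$-module has a vector space decomposition $M=\bigoplus_{\varepsilon\in\{+,-\}^d}M_\varepsilon$, whose projections are given by elements of $P$, such that:*

* *(a) $T_i$ preserves $M_\varepsilon+M_{\varepsilon s_i}$;*
* *(b) if $\varepsilon_i\ne\varepsilon_{i+1}$, then $\phi_i$ maps $M_\varepsilon$ bijectively onto $M_{\varepsilon s_i}$;*
* *(c) $L_1$ acts on $M_\varepsilon$ as $Q$ if $\varepsilon_1=+$, and as $-1$ if $\varepsilon_1=-$.*

*Proof.* Extend scalars temporarily to an algebraic closure. For $z=(z_1,\dots,z_d)$, let $M[z]$ be the joint generalized eigenspace of $L_1,\dots,L_d$ with these eigenvalues. Call $z$ a *weight* if $M[z]\ne0$. By (4),
$$\phi_i:M[z]\to M[zs_i]\quad\text{is bijective whenever } z_{i+1}\ne q^{\pm1}z_i, \tag{5}$$
because $\phi_i^2$ is then invertible on both spaces.

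Fix a weight $z$. Make the set $\{z_1,\dots,z_d\}$ into a graph by joining two elements when their ratio is $q^{\pm1}$. We claim that *each connected component contains exactly one of $Q$ and $-1$.*

Take the leftmost entry of $z$ in a given component. It is joined to no earlier entry, so (5) lets us move it to the first position and still have a weight. It is therefore an eigenvalue of $L_1=T_0$, and so equals $Q$ or $-1$. If a component contained both, they would be joined by a path with at most $d-1$ edges, contradicting (1). This proves the claim.

In particular, every $z_j$ lies in $K$. Hence the spaces $M[z]$ are defined over $K$, and the projections onto them are polynomials over $K$ in the $L_j$.

Give $z_j$ the sign $+$ if its component contains $Q$, and the sign $-$ otherwise. Let $M_\varepsilon$ be the sum of the $M[z]$ with sign sequence $\varepsilon$. The graph depends only on the set of entries, so permuting the entries of a weight permutes their signs.

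The element $T_i$ commutes with $L_i+L_{i+1}$, with $L_iL_{i+1}$, and with the other $L_j$. It therefore preserves their joint generalized eigenspaces $M[z]+M[zs_i]$, which gives (a). Entries of opposite sign are not joined, so (5) gives (b). Finally, $L_1$ is diagonalizable because $Q\ne-1$, which gives (c). ∎

## 4. Proof of the Proposition

Write $M_a=M_\varepsilon$ for the sorted sequence $\varepsilon=(+^a,-^{d-a})$. Let $p_a\in P$ act as the projection onto $M_a$. By (a), this projection is $A_a$-linear. By (b),
$$\dim M=\sum_a\binom da\dim M_a. \tag{6}$$

**Step 1. For each $a$ and each $h\in H$, there is $h'\in A$ such that $vh=vh'$ for all $v\in M_a$.**

If $a>0$, then $L_1$ acts on $M_a$ as $Q$. If $a<d$, then $\phi_a\cdots\phi_1$ (an empty product when $a=0$) maps $M_a$ bijectively onto a space $M_\varepsilon$ with $\varepsilon_1=-$. Since
$$L_{a+1}\,\phi_a\cdots\phi_1=\phi_a\cdots\phi_1\,L_1,$$
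the element $L_{a+1}$ acts on $M_a$ as $-1$. The recursion $L_{i+1}=q^{-1}T_iL_iT_i$ for $i\ne a$ now shows that every $L_j$ acts on $M_a$ as an element of $A_a$. So does every element of $P$, and the assertion follows from $H=PA$.

**Step 2. The subspaces $U_ap_a$ generate $M$.**

By (M2), it suffices to show that each $X_k$ lies in $\sum_aU_ap_aH$. Put $Y=X_kP\supseteq X_k$. This space is $P$-stable, so it is the direct sum of the spaces $Y_\varepsilon=Y\cap M_\varepsilon$.

By (M1) and (3), $Y$ is stable under $T_i$, and hence under $\phi_i$, for $i\ne k$. If also $\varepsilon_i\ne\varepsilon_{i+1}$, then $\phi_i$ maps each of $Y_\varepsilon$ and $Y_{\varepsilon s_i}$ injectively into the other, and therefore onto it. Thus $Y_\varepsilon H$ is unchanged when we permute the first $k$ signs or the last $d-k$ signs of $\varepsilon$.

If one of the first $k$ signs is $-$, move it to position 1. Then $L_1$ acts on $Y_\varepsilon$ as $-1$ by (c), and as $Q$ by (M2) and the commutativity of $P$. Hence $Y_\varepsilon=0$.

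Otherwise, sort the last $d-k$ signs to reach $(+^a,-^{d-a})$ with $a\ge k$. Then (M1) gives
$$Y_\varepsilon H=Yp_aH=X_kp_aH\subseteq U_ap_aH.$$

**Step 3. Counting dimensions.**

By Steps 1 and 2, the multiplication map $\bigoplus_a(U_ap_a)\otimes_{A_a}A\to M$ is surjective. Hence
$$\dim M\le\sum_a\binom da\dim(U_ap_a).$$
But $\dim(U_ap_a)$ is at most $\dim U_a$ and at most $\dim M_a$. Comparing with (M3) and (6), we see that these three dimensions are equal for every $a$. We obtain isomorphisms
$$p_a:U_a\xrightarrow{\ \sim\ }M_a,\qquad\qquad \bigoplus_aM_a\otimes_{A_a}A\xrightarrow{\ \sim\ }M, \tag{7}$$
of $A_a$-modules and of $A$-modules respectively.

**Step 4. Endomorphisms.**

An $H$-endomorphism of $M$ preserves each $M_a=Mp_a$. So restriction is an algebra homomorphism
$$\operatorname{End}_H(M)\longrightarrow\bigoplus_a\operatorname{End}_{A_a}(M_a).$$
By (7), every tuple on the right extends uniquely to an $A$-endomorphism $f$ of $M$. Let $v\in M_a$ and $h\in H$, and choose $h'$ as in Step 1. Since $f(v)\in M_a$ as well,
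$$f(vh)=f(vh')=f(v)h'=f(v)h.$$
The $M_a$ generate $M$, so $f$ is $H$-linear. Restriction is therefore bijective. Since $M_a\cong U_a$ by (7), this proves the Proposition and the Theorem. ∎

## 5. Two consequences

**The isomorphism preserves the grading.** It sends $f$ to the tuple $(f_a)$ determined by
$$f_a(v)\,p_a=f(v)\,p_a\qquad(v\in U_a).$$
If $f$ preserves $U_a$, then $f_a=f|_{U_a}$. This applies to the projections of $M$ onto the spans of the words with an even, respectively odd, number of odd letters. These projections define the $\mathbb Z_2$-gradings on both sides, so the isomorphism is graded.

**Several neutral letters.** Shen and Wang [SW, §2.2] define a tensor module $M$ on an ordered alphabet of $r$ negative letters, $l$ neutral letters and $r$ positive letters. We reverse their ordering and specialize their parameters to square roots of $q$ and $Q$, assumed to lie in $K$.

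In this module, $A$ acts as on the usual type A tensor space. The element $T_0$ multiplies $e_u$ by $Q$ if $u_1$ is neutral, and sends $e_u$ to $Q^{1/2}e_{us_0}$ if $u_1$ is positive. For $l\ge2$, the summands of $M$ are in general not induced from parabolic subalgebras.

**Corollary.** *Under (1), the Shen–Wang Schur algebra satisfies*
$$\operatorname{End}_H(M)\cong\bigoplus_{a=0}^d S_{(r+l)|0,a}\otimes S_{r|0,d-a}.$$

*Proof.* Define $X_a$ and $U_a$ as in §2, reading "neutral" for "$0$". The submodule $e_uH$ is unchanged when we permute the letters of $u$ or negate a non-neutral first letter. Hence the $X_k$ generate $M$. The rest of (M1)–(M3) is immediate, so the Proposition applies. ∎

## References

[BK] V. Buciumas and H. Ko, *Polynomial functors and two-parameter quantum symmetric pairs*, arXiv:1904.12851.

[CL] J. Chen and L. Luo, *Multiplication formulas and isomorphism theorem of ıSchur superalgebras*, J. Pure Appl. Algebra 227 (2023), no. 3; arXiv:2202.02564. Numbering follows the arXiv version.

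[DJ] R. Dipper and G. James, *Representations of Hecke algebras of type $B_n$*, J. Algebra 146 (1992), 454–481.

[DR] J. Du and H. Rui, *Quantum Schur superalgebras and Kazhdan–Lusztig combinatorics*, J. Pure Appl. Algebra 215 (2011), 2715–2737.

[GP] M. Geck and G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.

[HZ] J. Hu and K. Zhou, *On Dipper–Mathas's Morita equivalences*, Colloq. Math. 149 (2017).

[LNX] C.-J. Lai, D. K. Nakano and Z. Xiang, *On $q$-Schur algebras corresponding to Hecke algebras of type B*, Transform. Groups 27 (2022); arXiv:1902.07682.

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989), 599–635.

[Rog] J. D. Rogawski, *On modules over the Hecke algebra of a $p$-adic group*, Invent. Math. 79 (1985), 443–465.

[Ros] S. Rostam, *Cyclotomic quiver Hecke algebras and Hecke algebra of $G(r,p,n)$*, arXiv:1609.08908.

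[SW] Y. Shen and W. Wang, *ıSchur duality and Kazhdan–Lusztig basis expanded*, arXiv:2108.00630.
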